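\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hh}{\widehat h}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Alt}{\mathrm A}
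\newcommand{\Sym}{\mathrm S}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\title{Free abelian groups with a basis of small points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grizzard, Habegger and Pottmeyer found algebraic extensions of $\QQ$ over which the points of $\mathbb G_m$, and of certain elliptic curves, form a free abelian group modulo torsion although their heights take arbitrarily small positive values. We prove this for every non-zero semiabelian variety over every number field. Moreover, the group has a basis whose heights tend to zero at any prescribed rate. On abelian varieties our small points reach, up to a constant, the lower bound conjectured by David and Hindry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All fields of algebraic numbers lie in one algebraic closure $\Qb$, and $K$ denotes a number field. For $M\subseteq\Qb$ let $M^{ab}$ be the maximal abelian extension, $M^{cyc}$ the maximal cyclotomic extension, and $M^{(d)}$ the field generated by the elements of degree at most $d$ over $M$. We write $M^{sym}$ for the compositum of the Galois extensions of $M$ whose group is a symmetric group $\Sym_n$. Allowing the alternating groups $\Alt_n$ as well gives the field $M^{sa}$. We abbreviate
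\[
\Omega_d(M)=(M^{sa})^{(d)}.
\]

Let $\cG$ be a semiabelian variety over $K$. The group $\cG(F)/\cG(F)_\tors$ is known to be free abelian for a number of infinite extensions $F/K$. Iwasawa \cite{Iw} and May \cite{May} gave examples for $\mathbb G_m$. Horie \cite{Ho} and Moon \cite{Mo} treated Galois extensions over which the torsion is finite. Larsen \cite{La} and Bays, Hart and Pillay \cite{BHP} treated fields generated by torsion points of abelian varieties. For recent results on semiabelian varieties we refer to Asayama and Taguchi \cite{AT}.

Heights provide another source of such fields. We fix a canonical height $\hh=\hh_{\rm lin}+\hh_{\rm quad}$ on $\cG(\Qb)$; see \cite{Re,Ku}. It is a Weil height for an ample line bundle on a compactification of $\cG$. The summand $\hh_{\rm quad}$ is a N\'eron--Tate height on the abelian quotient. The summand $\hh_{\rm lin}$ is non-negative and subadditive, and $\hh_{\rm lin}(nP)=|n|\hh_{\rm lin}(P)$. Thus
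\[
\|P\|=\hh_{\rm lin}(P)+\hh_{\rm quad}(P)^{1/2}
\]
is a norm on the $\QQ$-vector space $V=\cG(\Qb)/\cG(\Qb)_\tors$. We identify $\cG(F)/\cG(F)_\tors$ with its image $\Lambda(F)$ in $V$.

The field $F$ has the \emph{Bogomolov property} with respect to $\cG$ if $\Lambda(F)$ is discrete. A countable abelian group with a discrete norm is free, by Lawrence \cite{Law} and Zorzitto \cite{Zo}. So the Bogomolov property forces $\Lambda(F)$ to be free.

Grizzard, Habegger and Pottmeyer \cite[Theorem 1.2]{GHP} disproved the converse for $\mathbb G_m$, for elliptic curves with complex multiplication (CM) over $K$, and for elliptic curves over $K=\QQ$ without CM. Their field is $\Omega_d(K^{ab})$, with $d\ge2$ in the elliptic cases. Their construction on elliptic curves needs infinitely many supersingular primes. Our main result removes all restrictions on $\cG$, $K$ and $d$, and shows that discreteness fails in the strongest sense.

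\begin{theorem}\label{thm:main}
Let $\cG\ne0$ be a semiabelian variety over a number field $K$. Let $k\subseteq K$ be a subfield, let $d\ge1$, and let $F$ be a field with
\[
Kk^{sym}\subseteq F\subseteq\Omega_d(K^{ab}).
\]
Then $\Lambda(F)$ is free abelian of infinite rank, but $F$ does not have the Bogomolov property with respect to $\cG$. More precisely:
\begin{enumerate}
\item The group $\Lambda(F)$ is dense in its span $\QQ\Lambda(F)$.
\item For every sequence $\epsilon_1,\epsilon_2,\ldots$ of positive reals, $\Lambda(F)$ has a $\ZZ$-basis $b_1,b_2,\ldots$ with $\hh(b_i)<\epsilon_i$ for all $i$.
\item If $F\subseteq\Omega_d(K)$, then $\cG(F)_\tors$ is finite.
\end{enumerate}
\end{theorem}

The theorem applies to $\Omega_d(K^{ab})$ for every $d\ge1$. It also applies, including part (3), to $K^{sym}$ and to $K\QQ^{sym}$; see \eqref{eq:incl}. Thus the finite extensions of the single field $\QQ^{sym}$ supply counterexamples for all semiabelian varieties.

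It is natural to ask how small a point over these fields can be in terms of its degree. Let $A/K$ be an abelian variety of dimension $g\ge1$, embedded by a symmetric very ample line bundle with N\'eron--Tate height $\hh$. Call $P\in A(\Qb)$ \emph{non-degenerate} if it lies in no proper algebraic subgroup of $A_{\Qb}$. Its obstruction index $\delta(P)$ is the minimum of $(\deg X)^{1/\operatorname{codim}X}$ over the $K$-irreducible subvarieties $X\subsetneq A$ through $P$. David and Hindry \cite{DH} conjectured that $\hh(P)\gg1/\delta(P)$ for non-degenerate $P$, and hence that $\hh(P)\gg[K(P):K]^{-1/g}$. They proved this up to logarithmic factors in the CM case.

We call a point \emph{symmetric} over $K$ if $\Gal(\Qb/K)$ induces every permutation of its conjugates. Such a point is defined over $K^{sym}$.

\begin{theorem}\label{thm:rate}
There is a constant $c$, depending on $A/K$ and its embedding, with the following properties.
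\begin{enumerate}
\item For infinitely many $D$ there is a non-degenerate $P\in A(K^{sym})$, symmetric of degree $D$ over $K$, with
\[
\hh(P)\le\frac c{\delta(P)}\qquad\text{and}\qquad
\hh(P)\le c\Bigl(\frac{\log D}D\Bigr)^{1/g}.
\]
For an elliptic curve the first inequality reads $\hh(P)\le c/D$.
\item For infinitely many $D$ there is a non-degenerate $P\in A((K^{ab})^{sa})$, of degree $D$ over both $K^{ab}$ and $K(A_\tors)$, with $\hh(P)\le cD^{-1/g}$.
\end{enumerate}
\end{theorem}

If the conjecture of David and Hindry holds, the bound $c/\delta(P)$ is optimal up to the constant. In the CM case the exponents are optimal unconditionally, by \cite{DH} for part (1) and by Carrizosa \cite{Ca} for part (2). For $g\ge2$ we have not been able to remove the logarithm from the second inequality in (1).

Freeness is proved in Section \ref{sec:group}. As in \cite{GHP}, it rests on the absence of large alternating groups from matrix groups. An argument with Frobenius elements takes the place of Serre's open image theorem.

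In Section \ref{sec:curves} we construct symmetric points of controlled height on curves, by transferring van der Waerden's method of three primes from polynomials to sections of line bundles. Without a height bound such points are well known to exist; see Kadets \cite{Ka} and Choi and Im \cite{CI}. Irreducible divisors of small sections were studied by Charles \cite{Ch}.

In Section \ref{sec:semi} we apply the construction to \'etale covers of a curve in a Weil restriction of $\cG$, and deduce Theorem \ref{thm:main}. Theorem \ref{thm:rate} requires uniformity in the cover and is proved in Section \ref{sec:ab}. Its second part uses the idea of \cite{GHP} to specialize at roots of unity by means of a theorem of Dvornicich and Zannier \cite{DZ}.

\section{Some Group Theory}\label{sec:group}

\subsection{Symmetric Groups and Matrix Groups}

A finite extension $k'/k$ is called symmetric if a primitive element is. For $D\ge5$, a subgroup of index less than $D$ in $\Sym_D$ contains $\Alt_D$. Hence, for a finite extension $L/k$,
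\begin{equation}\label{eq:disjoint}
L\otimes_kk'=Lk'\quad\text{if $k'/k$ is symmetric of degree }>\max\{4,[L:k]\}.
\end{equation}
The same fact gives the first of the inclusions
\begin{equation}\label{eq:incl}
\begin{gathered}
Kk^{sym}\subseteq\Omega_d(K)\quad\text{for }d\ge\max\{4,[K:k]\},\\
K^{sym}\subseteq\Omega_d(K)\subseteq\Omega_d(K^{ab})\quad\text{for }d\ge1.
\end{gathered}
\end{equation}
The last one holds because the commutator subgroup of $\Sym_n$ or $\Alt_n$ is trivial, alternating, or $\Sym_2\times\Sym_2$. Note also that $\Omega_d(M)/K$ is Galois whenever $M/K$ is.

\begin{lemma}\label{lem:matrix}
Let $r\ge1$.
\begin{enumerate}
\item There is $D_0=D_0(r)\ge5$ such that no $\Alt_D$ with $D\ge D_0$ is a subquotient of any $\GL_r(\ZZ/n\ZZ)$.
\item If $\ell$ is prime, a subquotient of $\GL_r(\ZZ/\ell^j\ZZ)$ of exponent dividing $e$ has order at most $(\ell^2e)^{r^2}$.
\end{enumerate}
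\end{lemma}

\begin{proof}
(1) If the simple group $\Alt_D$ is such a subquotient, then it is a subquotient of $\GL_r(\FF_\ell)$ for a prime $\ell$. Choose $p\in\{2,3\}$ with $p\ne\ell$. Representations of $p$-groups over $\overline\FF_\ell$ are monomial. So every $p$-subgroup of $\GL_r(\FF_\ell)$, and therefore of $\Alt_D$, has an abelian subgroup of index at most $r!$. Let $U$ be a non-abelian $p$-subgroup of $\Alt_9$ and let $t=\lfloor D/9\rfloor$. Then $U^t\subseteq\Alt_D$. An abelian subgroup of $U^t$ surjects onto no factor, so it has index at least $2^t$. Thus $2^t\le r!$.

(2) Write the subquotient as $B/B'$. We may assume $j>2$. Put $U_i=1+\ell^i\Mat_r(\ZZ/\ell^j\ZZ)$. For $2\le i<j$ let $W_i$ and $W_i'$ be the images of $B\cap U_i$ and $B'\cap U_i$ in $U_i/U_{i+1}=\Mat_r(\FF_\ell)$. Write $e=\ell^ae'$ with $\ell\nmid e'$. Since
\[
(1+\ell^iX)^e\equiv1+\ell^{i+a}e'X\pmod{\ell^{i+a+1}},
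\]
we have $W_i\subseteq W'_{i+a}$ if $i+a<j$. Hence
\[
[B\cap U_2:B'\cap U_2]=\prod_i|W_i|/|W_i'|\le\ell^{ar^2}.
\]
The claim follows because $[B:B\cap U_2]\le\ell^{2r^2}$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $M\subseteq M'\subseteq M''\subseteq\Omega_d(M)$, with $M'/M$ and $M''/M'$ Galois. If $H=\Gal(M''/M')$ is a subquotient of some $\GL_r(\ZZ/n\ZZ)$, then its exponent divides $D_0(r)!\,d!$.
\end{lemma}

\begin{proof}
Let $N_1$ be the compositum of $M'$ with all $\Sym_D$- and $\Alt_D$-extensions of $M$ with $D<D_0$. It is Galois over $M$ and contains $M^{(2)}$. Put $N_2=M'M^{sa}$. If $N/M$ has group $\Sym_D$ or $\Alt_D$ with $D\ge D_0$, then $\Gal(NN_1/N_1)$ is a normal subgroup of $\Alt_D$, so it is trivial or $\Alt_D$. Therefore every composition factor of a finite Galois subextension of $N_2/N_1$ is an $\Alt_D$ with $D\ge D_0$.

Let $H_i$ be the image of $\Gal(\Omega_d(M)/N_i)$ in $H$. Lemma \ref{lem:matrix}(1) gives $H_1=H_2$. The exponent of $H/H_1$ divides $D_0!$, and that of $H_2$ divides $d!$.
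\end{proof}

\subsection{Applications to Freeness}

\begin{lemma}\label{lem:frob}
Let $L/K$ be finite. There are distinct primes $p_1,p_2$, elements $\phi_1,\phi_2\in\Gal(\Qb/L)$, and monic $\chi_1,\chi_2\in\ZZ[X]$ vanishing at no root of unity, such that $\chi_i(\phi_i)$ kills all torsion points of $\cG$ of order prime to $p_i$.
\end{lemma}

\begin{proof}
Write $\cG$ as an extension of an abelian variety $A$ by a torus $T$, and let $T$ split over a Galois extension of $L$ of degree $u$. Take a prime of $L$ of norm $q$ at which $A$ has good reduction, and a Frobenius element $\phi$ above it. Consider torsion points of order prime to $q$. If $\chi_A$ is the Weil polynomial of the reduction, then $\chi_A(\phi)$ maps those of $\cG$ into $T$, and $\phi^u-q^u$ kills those of $T$. The roots of $(X^u-q^u)\chi_A$ have modulus $q$ or $q^{1/2}$. Apply this to two primes of different residue characteristics.
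\end{proof}

\begin{proposition}\label{prop:free}
Let $\Omega=\Omega_d(K^{ab})$.
\begin{enumerate}
\item If $L\subseteq\Omega$ is a finite extension of $K$, then every bounded subset of $\Lambda(\Omega)\cap\QQ\Lambda(L)$ is finite.
\item The group $\Lambda(\Omega)$ is free abelian.
\item The group $\cG(\Omega_d(K))_\tors$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $r$ by $\cG[n]\cong(\ZZ/n\ZZ)^{r-1}$ for all $n$, and put $e=D_0(r)!\,d!$. Let $L\subseteq\Omega$ be finite and Galois over $K$. We claim that
\begin{equation}\label{eq:sat}
N\bigl(\Lambda(\Omega)\cap\QQ\Lambda(L)\bigr)\subseteq\Lambda(L)\quad\text{for some integer }N\ne0.
\end{equation}

We first descend to $L'=LK^{ab}$. The group $\Lambda(\Omega)\cap\QQ\Lambda(L)$ is generated by the classes $\overline P$ of points $P\in\cG(\Omega)$ with $\ell^jP\in\cG(L)$ for some prime power $\ell^j$. For such a point let $H$ be the group of the normal closure of $L'(P)/L'$. The Galois action on $P+\cG[\ell^j]$ is by affine maps, so $H$ is a subquotient of $\GL_r(\ZZ/\ell^j\ZZ)$. By Lemma \ref{lem:exp} its exponent divides $e$. The point $\sum_{\sigma\in H}\sigma P\in\cG(L')$ has class $|H|\overline P$. If $\ell\nmid e$, then $|H|$ is prime to $\ell$, and so $\overline P\in\Lambda(L')$. If $\ell\mid e$, then $|H|\le e^{3r^2}$ by Lemma \ref{lem:matrix}(2). Thus multiplication by $(e^{3r^2})!$ maps our group into $\Lambda(L')$.

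To descend to $L$ we use a form of Sah's lemma. Let $P\in\cG(L')$ with $\overline P\in\QQ\Lambda(L)$. Then $(\sigma-1)P$ is torsion for all $\sigma\in\Gal(L'/L)$. The ring $\ZZ[\Gal(L'/L)]$ is commutative, and its element $f=\chi_1(\phi_1)\chi_2(\phi_2)$ kills $\cG(L')_\tors$. So $(\sigma-1)fP=f(\sigma-1)P=0$, that is, $fP\in\cG(L)$. The class of $fP$ is $\chi_1(1)\chi_2(1)\overline P$. This proves \eqref{eq:sat}.

By Northcott's theorem, bounded subsets of $\Lambda(L)$ are finite. Part (1) follows from \eqref{eq:sat}, after passing to a normal closure. Moreover $\Lambda(L)$ is discrete, hence free. By \eqref{eq:sat}, each subgroup of finite rank of $\Lambda(\Omega)$ embeds in some $\Lambda(L)$ and is therefore free. Pontryagin's criterion \cite[Chapter IV, Theorem 2.3]{EM} says that a countable abelian group with this property is free. This proves (2).

For (3), apply Lemma \ref{lem:frob} with $L=K$, and let $P\in\cG(\Omega_d(K))$ have finite order prime to $p_i$. Lemma \ref{lem:exp} with $M=M'=K$ gives $\phi_i^eP=P$. So $P$ is killed by the resultant of $\chi_i$ and $X^e-1$, which is not zero. Hence the torsion group has finite exponent and is finite.
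\end{proof}

\section{Symmetric Points on Curves}\label{sec:curves}

In this section curves are smooth, projective and geometrically connected.

\subsection{Heights of Divisors}

Let $Y/K$ be a curve and $\cL$ an ample line bundle on $Y$ with a semipositive adelic metric in the sense of Zhang \cite{Zh}. We only need the standard metric on $\cO_{\PP^1}(1)$, the canonical metrics on abelian varieties, and their pull-backs. Let $h_\cL$ be the associated height. Let $\mu(Y,\cL)$ be the arithmetic self-intersection number of $\cL$ divided by $[K:\QQ]\deg\cL$. This number is unchanged under extension of $K$ and under pull-back by finite morphisms of curves. It satisfies $\mu(Y,\cL^m)=m\mu(Y,\cL)$, and $\mu(\PP^1,\cO(1))=0$.

For a place $v$ of $K$ put $n_v=[K_v:\QQ_v]/[K:\QQ]$. For a finite set $\cS$ of global sections of a metrized line bundle define
\[
h(\cS)=\sum_vn_v\log^+\max_{s\in\cS}\|s\|_{v,\sup},\qquad h(s)=h(\{s\}).
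\]
This quantity is finite, is subadditive under products of sections, and does not increase under pull-back.

For $0\ne s\in H^0(Y,\cL^m)$ the induction formula for arithmetic intersection numbers \cite{CLT} states that
\[
\sum_{P\in Y(\Qb)}\operatorname{ord}_P(s)h_\cL(P)
=m\mu(Y,\cL)\deg\cL+\sum_vn_v\int\log\|s\|_v\,c_1(\cL)_v .
\]
Each $c_1(\cL)_v$ is a positive measure of mass $\deg\cL$. So if the divisor of $s$ is the Galois orbit of a point $P$, then
\begin{equation}\label{eq:bezout}
h_\cL(P)\le\mu(Y,\cL)+\frac{h(s)}m .
\end{equation}

\subsection{Irreducibility}

\begin{lemma}\label{lem:prime}
Let $Y$ be a curve of genus $\gamma$ over $\FF_q$, where $q\ge3$. Every divisor class of degree $e\ge6\gamma+4$ contains a prime divisor.
\end{lemma}

\begin{proof}
Let $J$ be the quotient of $\operatorname{Pic}Y$ by a class of degree one. Then $|J|\le(\sqrt q+1)^{2\gamma}\le q^{2\gamma}$. For a character $\chi$ of $J$ consider $\sum_y(\deg y)\chi(y)^{e/\deg y}$, where $y$ runs over the closed points of degree dividing $e$. By Weil's Riemann hypothesis \cite[Chapter 9]{Ro}, the sum is at least $q^e-2\gamma q^{e/2}$ if $\chi=1$, and has modulus at most $2\gamma q^{e/2}$ otherwise. So the points $y$ for which $(e/\deg y)y$ lies in the given class have total degree at least $q^{e-2\gamma}-2\gamma q^{e/2}$. Those with $\deg y<e$ contribute at most
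\[
\sum_{1\le i\le e/2}(2\gamma+2)q^i\le(3\gamma+3)q^{e/2}.
\]
It remains to note that $q^{e/2-2\gamma}\ge3^{\gamma+2}>5\gamma+3$.
\end{proof}

Let $\fp_1,\fp_2,\fp_3$ be distinct odd primes of $K$, with residue fields $\kappa_i$, and let $R$ be the semilocal ring of $K$ at these primes. Suppose that $Y$ has genus $\gamma$ and extends to a smooth projective $R$-scheme $Y_R$, to which $\cL$ extends. Suppose also that each closed fiber $Y_{\kappa_i}$ has closed points of degrees $1$ and $2$. Put $\nu=|Y(\kappa_3)|$, and fix a place of $\Qb$ above $\fp_3$.

\begin{proposition}\label{prop:vdw}
Let $\cS\subseteq H^0(Y_R,\cL^m)$ be a finite set whose image spans $H^0(Y_{\kappa_i},\cL^m)$ for $i=1,2,3$. If $D=m\deg\cL\ge12\gamma+\nu+13$, then $Y$ has a symmetric point $P$ of degree $D$ over $K$ with
\[
h_\cL(P)\le\mu(Y,\cL)+\frac{h(\cS)+\log|\cS|+c}m,
\]
where $c$ depends only on $K$ and the $\fp_i$. Moreover, every point of $Y(\kappa_3)$ is the reduction of a conjugate of $P$.
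\end{proposition}

\begin{proof}
By Lemma \ref{lem:prime}, the class of $\cL^m$ on the three fibers contains reduced effective divisors of the following shapes.
\begin{itemize}
\item On $Y_{\kappa_1}$: one closed point.
\item On $Y_{\kappa_2}$: a rational point and a point of degree $D-1$.
\item On $Y_{\kappa_3}$: all rational points, one point of degree $2$, and one or two further points of odd degree.
\end{itemize}
In the last case we use one further point if $D-\nu-2$ is odd. Otherwise we use one of degree $6\gamma+5$ and one of degree $D-\nu-6\gamma-7\ge6\gamma+7$.

Fix representatives in $\cO_K$ for $\cO_K/\fp_1\fp_2\fp_3$. By the Chinese Remainder Theorem, some linear combination $s$ of $\cS$ with these coefficients cuts out the three divisors. It satisfies $h(s)\le h(\cS)+\log|\cS|+c$.

The divisor of $s$ on $Y_R$ is finite and flat with reduced closed fibers, so it is \'etale over $R$. The Frobenius elements at the $\fp_i$ therefore act on its $D$ points over $\Qb$ with the listed cycle types. The Galois group contains a $D$-cycle and a $(D-1)$-cycle, so it is doubly transitive. An odd power of the third element is a transposition. Hence the group is $\Sym_D$. The height bound is \eqref{eq:bezout}, and the last claim holds by the choice of the third divisor.
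\end{proof}

\begin{corollary}\label{cor:curve}
Let $Y/K$ be a curve and $x\colon Y\to\PP^1$ a non-constant morphism. There is a sequence of symmetric points $P$ on $Y$ along which $[K(P):K]\to\infty$ and the Weil height $h(x(P))$ tends to $0$.
\end{corollary}

\begin{proof}
Take $\cL=x^*\cO(1)$, so that $\mu(Y,\cL)=0$. Any three primes of large norm satisfy the assumptions above, by Weil's bounds, and $x$ extends to a finite morphism $Y_R\to\PP^1_R$. Then $\bigoplus_{m\ge0}H^0(Y_R,\cL^m)$ has finitely many homogeneous generators as a module over $R[X_0,X_1]$. Their products with monomials give a generating set $\cS$ of $H^0(Y_R,\cL^m)$ with $|\cS|\ll m$ and $h(\cS)\ll1$. For large $m$ the groups $H^1(Y_{\kappa_i},\cL^m)$ vanish, so $\cS$ spans the sections on each fiber. Proposition \ref{prop:vdw} gives $h(x(P))\ll(\log m)/m$.
\end{proof}

\section{Small Points on Semiabelian Varieties}\label{sec:semi}

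\subsection{Approximation}

We use the following Lefschetz theorem \cite[Theorem 1.1]{FL}, together with Bertini's theorem. If $X\subseteq\PP^N_{\mathbb C}$ is a smooth connected locally closed subvariety of positive dimension, then a Zariski general linear section $C$ of dimension one is smooth and connected, and $\pi_1(C)\to\pi_1(X)$ is surjective. If $X$ is defined over a number field, then $C$ can be taken over the same field, since rational points are dense in a Grassmannian. We call such a $C$ a \emph{Lefschetz curve}. Its preimage in a geometrically connected finite \'etale cover of $X$ is smooth and geometrically connected.

\begin{proposition}\label{prop:approx}
Let $\cG\ne0$, let $k\subseteq K\subseteq L$ be number fields, and let $z\in\QQ\Lambda(L)$ and $\epsilon>0$. There are symmetric extensions $k'/k$ of arbitrarily large degree such that $\Lambda(Lk')$ contains an element $b\ne0$ with $\|b-z\|<\epsilon$.
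\end{proposition}

\begin{proof}
The Weil restriction $\cR=\operatorname{Res}_{L/k}\cG_L$ is a semiabelian variety over $k$. Let $\rho\colon\cR_L\to\cG_L$ be the canonical homomorphism. Choose $t\ge1$ and $P_0\in\cR(k)=\cG(L)$ such that $\rho(P_0)$ has class $tz$. Fix a Lefschetz curve $C\subseteq\cR$ over $k$ and a non-constant $x\in k(C)$. Comparing Weil heights on the smooth completion of $C$, we find a constant $c$ such that
\[
\|\rho(y)\|\le c\quad\text{for all }y\in C(\Qb)\text{ with }h(x(y))\le1.
\]

Choose an integer $n>c/\epsilon$. The map $\varphi(Q)=n(tQ-P_0)$ is a finite \'etale morphism $\cR\to\cR$ over $k$. So $\varphi^{-1}(C)$ is smooth and geometrically connected. Apply Corollary \ref{cor:curve} over $k$ to its completion and the function $x\circ\varphi$. We obtain symmetric points $Q\in\varphi^{-1}(C)$ of arbitrarily large degree with $h(x(\varphi(Q)))\le1$. Put $k'=k(Q)$, and let $b\in\Lambda(Lk')$ be the class of $\rho(Q)$. Then $nt\|b-z\|\le c$, so $\|b-z\|<\epsilon$.

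If its degree is large, $Q$ has infinite order by Proposition \ref{prop:free}(3) for $\cR/k$. Also $\rho\colon\cR(k')\to\cG(Lk')$ is then bijective by \eqref{eq:disjoint}. Hence $b\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\Omega=\Omega_d(K^{ab})$ and $\Lambda=\Lambda(F)$. As a subgroup of $\Lambda(\Omega)$, the group $\Lambda$ is free. Part (3) follows from Proposition \ref{prop:free}(3). If $L\subseteq F$ in Proposition \ref{prop:approx}, then $Lk'\subseteq F$. So $\Lambda$ is non-zero and dense in $\QQ\Lambda$. This proves (1) and the failure of the Bogomolov property. It also shows that every open ball of $\QQ\Lambda$ contains infinitely many elements of $\Lambda$. By Proposition \ref{prop:free}(1), the rank of $\Lambda$ is infinite.

For (2) we need approximations that can be added to a partial basis. A subgroup $\Lambda'\subseteq\Lambda$ is \emph{pure} if $\Lambda/\Lambda'$ is torsion-free. If in addition $\Lambda'$ has finite rank, then it lies in the span of finitely many basis vectors. In that case it is finitely generated, and $\Lambda/\Lambda'$ is free and non-zero. We call $b\in\Lambda$ \emph{primitive modulo $\Lambda'$} if $b\notin\Lambda'+p\Lambda$ for every prime $p$. Then $\Lambda'\oplus\ZZ b$ is again pure.

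\begin{lemma}\label{lem:primitive}
Let $\Lambda'\subseteq\Lambda$ be pure of finite rank. The elements that are primitive modulo $\Lambda'$ are dense in $\QQ\Lambda$.
\end{lemma}

\begin{proof}
Let $z\in\QQ\Lambda$ and $\epsilon>0$, and pick any $y$ that is primitive modulo $\Lambda'$. Choose a finite extension $L\subseteq F$ of $K$ with $\Lambda'+\ZZ y\subseteq\Lambda(L)$ and $z\in\QQ\Lambda(L)$. By density and Proposition \ref{prop:free}(1), there is $u\in\Lambda\setminus\QQ\Lambda(L)$ with $\|u-z\|<\epsilon/2$.

Let $L_1/L$ be a finite Galois extension with $u\in\Lambda(L_1)$. Some $\sigma\in\Gal(L_1/L)$ moves $u$, since otherwise the trace would give $u\in\QQ\Lambda(L)$. In the free group $\Lambda(\Omega)$, the non-zero element $\sigma u-u$ is divisible by only finitely many primes. Let $N$ be their product. For each prime $p$, at least one of $u$ and $u+y$ lies outside $\Lambda'+p\Lambda$. By the Chinese Remainder Theorem there is $t\in\ZZ$ with
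\begin{equation}\label{eq:crt}
u+ty\notin\Lambda'+p\Lambda\quad\text{for all primes }p\mid N.
\end{equation}

Proposition \ref{prop:approx} gives $w\in\Lambda(Lk')$ with $\|Nw+ty\|<\epsilon/2$. By \eqref{eq:disjoint} we may assume that $k'$ and $L_1$ are linearly disjoint over $k$. Then $\sigma$ extends to an automorphism of $\Qb$ fixing $Lk'$. The element $b=u+ty+Nw$ of $\Lambda$ satisfies
\[
\|b-z\|<\epsilon\qquad\text{and}\qquad\sigma b-b=\sigma u-u.
\]
Suppose that $b\in\Lambda'+p\Lambda$. Then $\sigma b-b\in p\Lambda(\Omega)$, so $p\mid N$. This contradicts \eqref{eq:crt}.
\end{proof}

Now enumerate $\Lambda=\{x_1,x_2,\ldots\}$. Suppose that $b_1,\ldots,b_{2j}$ is a basis of a pure subgroup $\Lambda_j$ containing $x_1,\ldots,x_j$; we start with $\Lambda_0=0$. Choose $x$ primitive modulo $\Lambda_j$ such that $\Lambda'=\Lambda_j\oplus\ZZ x$ contains $x_{j+1}$. Put $\epsilon=\min\{1,\epsilon_{2j+1},\epsilon_{2j+2}\}$, and choose $n\ge2$ with $\|x\|/n<\epsilon/2$. By Lemma \ref{lem:primitive} there is $b$, primitive modulo $\Lambda'$, with $\|b-x/n\|<\epsilon/n$. Set
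\[
b_{2j+1}=b,\qquad b_{2j+2}=x-nb.
\]
Both have norm less than $\epsilon\le1$, hence height less than $\epsilon$. Together with $b_1,\ldots,b_{2j}$ they form a basis of the pure subgroup $\Lambda_{j+1}=\Lambda'\oplus\ZZ b$. The union of the $\Lambda_j$ is $\Lambda$, which proves (2). \qed

\section{Small Points on Abelian Varieties}\label{sec:ab}

We turn to Theorem \ref{thm:rate}. Implied constants are independent of the parameter $j$ introduced below.

\subsection{A Tower of Curves}

Let $A\subseteq\PP^N$ be the given embedding, $\cH=\cO_A(1)$, and $C\subseteq A$ a Lefschetz curve over $K$, of genus $\gamma$. As $\pi_1(C)$ surjects onto $\pi_1(A)$, the differences of points of $C(\Qb)$ generate $A(\Qb)$. Fix a finite set $\Sigma\subseteq C(\Qb)$ whose differences generate a group containing $A[2]$.

Choose $\fp_1,\fp_2,\fp_3$ and $R$ as in Section \ref{sec:curves} for the curve $C$. We require that the closures of $C$ and $A$ in $\PP^N_R$ are smooth, the latter being an abelian scheme, and that $\fp_3$ splits completely in $K(\Sigma)$. So $\Sigma$ reduces into $C(\kappa_3)$. We rigidify $\cH$ over $R$ and give it the canonical metric. The isomorphisms $[n]^*\cH\cong\cH^{n^2}$ are then isometries defined over $R$.

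Let $\kappa_i'$ be the quadratic extension of $\kappa_i$. Fix a prime $\ell$ dividing none of the numbers $|\kappa_i|$ and $|A(\kappa_i')|$. For $j\ge0$ put
\[
n=\ell^j,\qquad C_j=[n]^{-1}C.
\]
The curve $C_j$ is smooth and projective over $R$. Its generic fiber is geometrically connected, and hence so are its closed fibers. The map $[n]\colon C_j(\kappa_i')\to C(\kappa_i')$ is a Galois equivariant bijection. So every $C_j$ satisfies the assumptions preceding Proposition \ref{prop:vdw}, with the same $\nu$. If $\gamma_j$ is its genus, then
\begin{equation}\label{eq:tower}
\begin{gathered}
\deg C_j=n^{2g-2}\deg C,\qquad\gamma_j-1=n^{2g}(\gamma-1),\\
\mu(C_j,\cH)=n^{-2}\mu(C,\cH).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:nondeg}
Let $Z\subseteq C_j(\Qb)$ be a set of $D\ge D_0(2g)$ points on which $\Gal(\Qb/K^{ab})$ acts as $\Alt_D$ or $\Sym_D$. Suppose that the reduction of $[n]Z$ contains $C(\kappa_3)$. Then each $P\in Z$ is non-degenerate and has degree $D$ over $M=K^{ab}(A_\tors)$.
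\end{lemma}

\begin{proof}
The image of $\Gal(\Qb/M)$ is a normal subgroup of $\Alt_D$ or $\Sym_D$, and the quotient is a subquotient of some $\GL_{2g}(\ZZ/t\ZZ)$. By Lemma \ref{lem:matrix}(1) the image contains $\Alt_D$, so it is transitive on $Z$.

If $P$ lies in a proper algebraic subgroup, it lies in a torsion translate of an abelian subvariety $B\ne A$. Torsion points are dense in this translate, so it is defined over $M$ and contains $Z$. Thus $B$ contains all differences of points of $[n]Z$. The reduction of $B(\Qb)$ therefore contains the differences of points of $C(\kappa_3)$, and so the $4^g$ reductions of the points of $A[2]$. But $B$ inherits good reduction from $A$, so the reduction of $B(\Qb)$ lies in an abelian variety of dimension less than $g$. This is a contradiction.
\end{proof}

The next lemma lets us climb the tower at a bounded cost in height per step. Put $a=g\ell^2+1$.

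\begin{lemma}\label{lem:generate}
Suppose $(m-1)\deg C_j>2\gamma_j-2$. Over each of the fields $\kappa_i$, the map
\[
H^0(A,\cH^a)\otimes H^0(C_j,\cH^m)\to H^0(C_{j+1},\cH^{a+\ell^2m}),\qquad w\otimes s\mapsto w\cdot[\ell]^*s,
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\cF=[\ell]_*\cH^a$, a vector bundle on $A$, and let $W=H^0(\cF)=H^0(A,\cH^a)$. Ample line bundles on $A$ have no higher cohomology. So $H^t(\cF(-t))=H^t(A,\cH^{a-t\ell^2})=0$ for $1\le t\le g$, and $\cF$ is $0$-regular as a sheaf on $\PP^N$. Recall that the $r$-th twist of an $r$-regular sheaf is globally generated \cite[Lecture 14]{Mu}. We thus have an exact sequence
\[
0\to\cK'\to W\otimes\cO_{\PP^N}\to\cF\to0.
\]
Its cohomology sequences give $H^t(\cK'(1-t))=0$ for all $t\ge1$. So $\cK'(1)$ is globally generated. The same then holds for its quotient $\cK(1)$, where $\cK=\ker(W\otimes\cO_A\to\cF)$.

Consequently $\cK(m)|_{C_j}$ is a quotient of a sum of copies of $\cH^{m-1}|_{C_j}$. The hypothesis on $m$ gives $H^1(C_j,\cK(m))=0$. As $\cF$ is locally free on $A$, the sequence $0\to\cK\to W\otimes\cO_A\to\cF\to0$ remains exact on $C_j$. Hence $W\otimes H^0(C_j,\cH^m)$ surjects onto $H^0(C_j,\cF(m))$. By the projection formula this space is $H^0(C_{j+1},\cH^{a+\ell^2m})$.
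\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(1) for $g\ge2$]
Let $j$ be large. Put $m_0=j$ and $m_{i+1}=a+\ell^2m_i$. Then $m_i-1\ge\ell^{2i}(j-1)$, so by \eqref{eq:tower} Lemma \ref{lem:generate} applies to $C_i$ and $m_i$ for all $i$.

Let $\cS_0$ consist of the monomials of degree $j$ in the coordinates of $\PP^N$. Since $j$ is large, they span the sections of $\cH^j$ on the three closed fibers of $C$. Fix an $R$-basis $\mathcal B$ of $H^0(A_R,\cH^a)$. It reduces to a basis on each closed fiber, as the higher cohomology vanishes. Define
\[
\cS_{i+1}=\{w\cdot[\ell]^*s:w\in\mathcal B,\ s\in\cS_i\}.
\]
By induction $\cS_j$ spans the sections of $\cH^{m_j}$ on the closed fibers of $C_j$. Each step increases $h(\cS_i)+\log|\cS_i|$ by at most $h(\mathcal B)+\log|\mathcal B|$. Therefore
\[
h(\cS_j)+\log|\cS_j|\ll j,\qquad m_j\asymp jn^2,\qquad D:=m_j\deg C_j\asymp jn^{2g}.
\]
As $\gamma_j\ll n^{2g}$, Proposition \ref{prop:vdw} applies for large $j$. It gives a symmetric point $P\in C_j(\Qb)$ of degree $D$ with
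\[
\hh(P)\ll n^{-2}+j/m_j\ll n^{-2}.
\]
Its Galois group over $K^{ab}$ is $\Alt_D$, so it is non-degenerate by Lemma \ref{lem:nondeg}. Finally, $\delta(P)\le(\deg C_j)^{1/(g-1)}\ll n^2$, and $n^{-2}\asymp((\log D)/D)^{1/g}$ because $\log D\asymp j$.
\end{proof}

\subsection{Specialization at Roots of Unity}

We need the following case of \cite[Corollary 1]{DZ}. Let $\Phi\in K^{cyc}[T,X]$ be monic in $X$, and suppose that $\Phi(T^e,X)$ is irreducible over $\Qb$ for all $e\ge1$. Then $\Phi(\zeta,X)$ is irreducible over $K^{cyc}$ for all but finitely many roots of unity $\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:rate}(2)]
Let $p$ be the characteristic of $\kappa_3$. Fix a form $\sigma$ over $\cO_K$, of degree $t\ge1$, whose reduction vanishes on $C(\kappa_3)$ but not identically on $C_{\kappa_3}$. Let $j$ be large, and put $m=1+tn^2$ and $D=m\deg C_j\asymp n^{2g}$. Let $\cS$ consist of the sections $X_i\cdot[n]^*\tau$ of $\cH^m$ on $C_j$, where $X_i$ is a coordinate and $\tau$ is a monomial of degree $t$. They span a very ample linear system, and $h(\cS)+|\cS|\ll1$. Choose $i$ such that $s_0=X_i\cdot[n]^*\sigma$ does not vanish identically on $C_j$ modulo $\fp_3$. Consider the pairs
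\[
u=s_0+p\sum_{s\in\cS}\zeta_ss,\qquad u'=p\sum_{s\in\cS}\zeta_s's,
\]
where the $\zeta_s$ and $\zeta'_s$ are roots of unity. They are Zariski dense among all pairs of sections in the $\Qb$-span of $\cS$. So one of them defines a Lefschetz pencil. This means that $f=u/u'\colon C_j\to\PP^1$ has degree $D$ and that the monodromy at each branch point is a transposition.

A transitive group generated by transpositions is the full symmetric group. So the Galois closure of $f$ has group $\Sym_D$ over $\Qb(T)$, and hence also over $K^{cyc}(T)$. Its only non-trivial cyclic subextension over $\Qb(T)$ is quadratic and ramifies at all $2D+2\gamma_j-2>2$ branch points. The Galois closure is therefore linearly disjoint from each $\Qb(T^{1/e})$.

Apply the quoted result to the minimal polynomial of a primitive element that is integral over $K^{cyc}[T]$. We obtain a root of unity $\zeta$ such that $\Gal(\Qb/K^{cyc})$ acts as $\Sym_D$ on $Z=f^{-1}(\zeta)$. Over $K^{ab}$ the group contains $\Alt_D$, so $Z\subseteq A((K^{ab})^{sa})$.

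The set $Z$ is the divisor of $u-\zeta u'$, and $h(u-\zeta u')\ll1$. By \eqref{eq:bezout}, applied over a finite cyclotomic extension of $K$, and by \eqref{eq:tower}, each $P\in Z$ satisfies $\hh(P)\ll n^{-2}\ll D^{-1/g}$. Since $u-\zeta u'\equiv s_0$ modulo $p$, the reduction of $[n]Z$ contains $C(\kappa_3)$. By Lemma \ref{lem:nondeg}, $P$ is non-degenerate and has degree $D$ over every field between $K^{cyc}$ and $K^{ab}(A_\tors)$. These fields include $K^{ab}$ and, by the Weil pairing, $K(A_\tors)$.
\end{proof}

\subsection{Elliptic Curves}

It remains to prove Theorem \ref{thm:rate}(1) for an elliptic curve $E/K$ with origin $O$. To avoid a logarithm we may combine only boundedly many sections. We compensate by an Eisenstein condition at an ordinary prime.

\begin{proof}[Proof of Theorem \ref{thm:rate}(1) for $g=1$]
Fix an odd prime $\fq$ of good reduction, with residue field $\kappa$. Next fix a prime $\fp$ of good reduction that splits completely in $K(E[3])$ and has prime norm $p>\max\{7,|\kappa|,|E(\kappa)|\}$. The trace of Frobenius at $\fp$ satisfies $a_\fp\equiv2\pmod3$ and $|a_\fp|\le2\sqrt p<p-1$. So $a_\fp\not\equiv0,1\pmod p$.

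The reduction at $\fp$ is thus ordinary. Frobenius acts on $E(\overline\FF_p)[p^\infty]\cong\QQ_p/\ZZ_p$ by a unit $u$ with $u^2-a_\fp u+p=0$. Hence $u\not\equiv1\pmod p$, and $u$ is not a root of unity. For all large $t$, the closed subgroup generated by $u$ contains $1+p^t\ZZ_p$.

Let $w$ be the closed point of $E_{\FF_p}$ defined by a point $Q$ of order $p^t$. We fix such a $t$ for which also $f=\deg w\ge11$. The group $1+p^t\ZZ_p$ acts transitively on $[p^j]^{-1}Q$. Therefore $[p^j]^{-1}w$ is supported on a single closed point, for every $j$. The sum of the conjugates of $Q$ is fixed by $u$, so it is $O$. Thus $w$ is linearly equivalent to $fO$. On $E_\kappa$, Lemma \ref{lem:prime} provides a prime divisor $w'$ equivalent to $(f-1)O$.

Let $\cE$ be the smooth model of $E$ over the semilocal ring at $\fp$ and $\fq$. Let $\cL=\cO_\cE(O)$, rigidified and canonically metrized, and let $\theta$ be its section with divisor $O$. Choose $\sigma\in H^0(\cE,\cL^f)$ whose reductions have divisors $w$ and $O+w'$. For $n=p^j$ with $j\ge1$, put
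\[
D=fn^2+1,\qquad s_0=\theta\cdot[n]^*\sigma\in H^0(\cE,\cL^D).
\]
Modulo $\fp$, the divisor of $s_0$ is $O$ plus a multiple of one closed point $y\ne O$. Modulo $\fq$, it is $2O$ plus a reduced divisor without rational points, because $p\nmid|\kappa|\cdot|E(\kappa)|$. Let $y'\in\cE$ be the origin of the fiber at $\fq$.

By Lagrange's theorem we can write $D=3\varepsilon+2(a_1^2+\cdots+a_4^2)$ with $\varepsilon\in\{0,1\}$. Fix bases of $H^0(\cE,\cL^2)$ and $H^0(\cE,\cL^3)$. Consider the products $\tau_0^\varepsilon\prod_{a_i\ne0}[a_i]^*\tau_i$, with $\tau_0$ from the second basis and the other $\tau_i$ from the first. These are sections of $\cL^D$ of bounded height, and they have no common zero on $\cE$. Among them choose $\tau$ not vanishing at $y$ and $\tau'$ not vanishing at $y'$.

Fix $\pi\in\fp\fq^2\setminus\fp^2$ and $\pi'\in\fp^2\fq\setminus\fq^2$. Since $\cE$ is smooth, $\pi\notin\fm_y^2$ and $\pi'\notin\fm_{y'}^2$, whereas $\pi'\in\fm_y^2$ and $\pi\in\fm_{y'}^2$. So for suitable $\eta,\eta'\in\{0,1\}$ the local equations of
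\[
s=s_0+\eta\pi\tau+\eta'\pi'\tau'
\]
lie outside $\fm_y^2$ and $\fm_{y'}^2$. The divisor $\mathcal Z$ of $s$ is then finite and flat of degree $D$, and regular at $y$ and $y'$. Moreover $h(s)\ll1$.

Over the completion at $\fp$, the scheme $\mathcal Z$ is the disjoint union of a section and the spectrum of a discrete valuation ring. So $\mathcal Z(\Qb)$ has $D$ points, and the decomposition group at $\fp$ has orbits of sizes $1$ and $D-1$.

Over the completion at $\fq$, it is the disjoint union of an \'etale scheme without sections and the spectrum of a discrete valuation ring that is totally ramified of degree $2$. So the inertia group at $\fq$ contains a transposition, and no point of $\mathcal Z(\Qb)$ is rational over $K$.

Together these facts show that the Galois group over $K$ is doubly transitive and contains a transposition. Hence it is $\Sym_D$. We have $\mu(E,\cL)=\mu(E,[2]^*\cL)=4\mu(E,\cL)$, so $\mu(E,\cL)=0$. As $\hh$ is a fixed multiple of $h_\cL$, inequality \eqref{eq:bezout} gives $\hh(P)\ll1/D=1/\delta(P)$ for $P\in\mathcal Z(\Qb)$. For large $j$ the point $P$ has infinite order by Proposition \ref{prop:free}(3), so it is non-degenerate.
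\end{proof}

\subsection{Open problems}

The last proof uses that a single Frobenius element can permute a torsor under $\ZZ/p^j\ZZ$ transitively. This fails for $(\ZZ/p^j\ZZ)^g$ when $g\ge2$ and $j$ is large, which leaves the following question unanswered.

\begin{question}
Let $g\ge2$. Are there infinitely many non-degenerate points $P\in A(\Qb)$, symmetric over $K$, with $\hh(P)\ll[K(P):K]^{-1/g}$?
\end{question}

The polynomials $X^D-X-1$ used in \cite{GHP} give symmetric points on $\mathbb G_m$ of every degree $D\ge2$ over $\QQ$, with height $O(1/D)$. Our degrees on elliptic curves grow geometrically.

\begin{question}
Does an elliptic curve over $K$ have a symmetric point of degree $D$ and height $O(1/D)$ for every large $D$?
\end{question}

\end{document}
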